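# Weakly interacting bosons in strongly disordered two-dimensional lattices: exact laws for the effect of geometry on transport

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how lattice geometry affects the fragmented ground state of the discrete Gross–Pitaevskii equation on honeycomb, square and triangular lattices, with on-site disorder of width $W$, tunnelling $t$ and mean-field energy $gn$. At strong disorder the number and height of the density peaks do not depend on the geometry, while the superfluid fraction $f_s$ depends on it exponentially. We prove that

$$\ln f_s\sim-\sqrt{2B/z}\;(W/2gn)^{1/4}\ln(W/t),$$

where $z$ is the coordination number and $B$ is the continuum percolation threshold of aligned squares or hexagons. The honeycomb exponent is exactly $\sqrt2$ times the triangular one, for any fixed tunnelling amplitudes. The honeycomb lattice, which simulations had singled out as the most robust against disorder, is therefore eventually the worse conductor. In deep lattices $f_s$ is of order $(t/W)^{k-1}$, with an integer $k$ that jumps at site percolation thresholds of increasing range. Both laws follow from a single two-sided bound.

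## Introduction

A weakly interacting condensate in a strong random potential breaks into islands coupled by tunnelling [1,2]. González-García, Caballero-Benítez and Paredes [3] studied how this depends on the underlying optical lattice, by solving the Gross–Pitaevskii (GP) equation numerically for honeycomb, square and triangular geometries. They found a crossover to localisation in the fraction and height of the density peaks, with little difference between the square and triangular cases. Their honeycomb lattice resisted localisation because of its larger tunnelling amplitude, and they inferred that it would conduct best. They did not compute a transport coefficient.

Existing results on the superfluid fraction of disordered two-dimensional condensates are numerical, perturbative or variational. Stasińska et al. [4] computed it numerically for a lattice with Bernoulli disorder. Saliba, Lugan and Savona [5] compared a numerical phase boundary with Thomas–Fermi percolation. Geier et al. [6] combined simulations with second-order perturbation theory and found Leggett's bounds (see also [7]) to be loose for two-dimensional disorder. Rigorous work has treated condensation into the one-particle ground state [8] and superfluidity in one dimension [9]. To our knowledge, no asymptotic law for the superfluid fraction of the fragmented two-dimensional state has been established.

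Here we prove such a law, including its geometry-dependent constant. The guiding idea is the critical-path picture of hopping conduction [10,11]. The closest rigorous result is Faggionato's derivation of Mott's law for linear networks with prescribed conductances [12]. In our problem the conductances are not prescribed. They solve a nonlinear equation, and each depends on the whole sample. The convergence of long-range lattice percolation to continuum percolation is known [13], but we need a version that is uniform in the range. Its proof adapts an argument of Duminil-Copin, Sidoravicius and Tassion [14].

We first define the model and express the superfluid fraction as a conductivity. We then obtain the peak statistics. The following section states and proves the transport laws, and the last section summarises the results and their limits.

## Model: lattice bosons with random on-site energies

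We use the single-band GP model. The lattice is honeycomb ($z=3$), square ($z=4$) or triangular ($z=6$), with bonds of unit length. The sample $\Lambda$ is a torus of $L\times L$ unit cells. The ground state minimises

$$\mathcal E[\psi]=t\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big(V_x|\psi_x|^2+\frac g2|\psi_x|^4\Big),\qquad \sum_x|\psi_x|^2=n|\Lambda|, \tag{1}$$

where $t,g,n>0$ and the $V_x$ are independent and uniform on $[0,W]$.

Replacing $\psi$ by $|\psi|$ does not raise the energy, and on nonnegative functions $\mathcal E$ is strictly convex in the variables $\psi_x^2$. There is thus a unique nonnegative minimiser $\psi$. With $\rho_x=g\psi_x^2$ and chemical potential $\mu$, it solves

$$(zt+V_x-\mu+\rho_x)\,\psi_x=t\sum_{y\sim x}\psi_y . \tag{2}$$

A zero of $\psi$ would propagate to its neighbours, so $\psi>0$ everywhere.

### Observables and parameter regime

Define

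$$\mu_0=\sqrt{2gnW},\qquad p=\frac{\mu_0}{W}=\sqrt{\frac{2gn}{W}},\qquad \varepsilon=\Big(\frac{zt}{\mu_0}\Big)^{2/3}. \tag{3}$$

At $t=0$, $\mu_0$ is the chemical potential and $p$ is the fraction of occupied sites. We assume throughout that $p<1$ and that $\varepsilon$ is small. This covers both strong disorder ($W\to\infty$) and deep lattices ($t\to0$).

The thermodynamic limit is always taken first. "With high probability" means with probability tending to one as $L\to\infty$ at fixed parameters. Constants $c,C$ may change from line to line. They never depend on $t,g,n,W$ or $L$.

Following [3], a site is a *peak* if its density exceeds a fixed fraction $\theta\in(0,1)$ of the largest density; that work used $\theta=0.05$. We write $p_f$ for the fraction of sites that are peaks, and $\langle h\rangle$ for their mean density in units of $n$.

The superfluid fraction is defined by a phase twist [15]. For a unit vector $e$, replace $|\psi_x-\psi_y|^2$ in (1) by $|\psi_x-e^{i\alpha\,e\cdot(y-x)}\psi_y|^2$, and call the minimum $E(\alpha)$. Since $\sum_{\langle xy\rangle}(e\cdot(y-x))^2=z|\Lambda|/4$, the normalisation that gives $f_s=1$ without disorder is

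$$f_s=\lim_{\alpha\to0}\frac{4\,[E(\alpha)-E(0)]}{\alpha^2\,ztn|\Lambda|}.$$

The following standard identity expresses $f_s$ as the conductivity of a resistor network.

**Lemma 1.** For a real function $\phi$ on $\Lambda$, put $\omega_{xy}=e\cdot(y-x)+\phi_y-\phi_x$. Then

$$f_s=\frac{4}{zn|\Lambda|}\min_\phi\sum_{\langle xy\rangle}\psi_x\psi_y\,\omega_{xy}^2\;\le\;1. \tag{4}$$

*Proof.* The twisted energy of $ue^{i\vartheta}$, with $u\ge0$, is

$$\mathcal E[u]+2t\sum_{\langle xy\rangle}u_xu_y(1-\cos\chi_{xy}),\qquad \chi_{xy}=\alpha\,e\cdot(y-x)+\vartheta_y-\vartheta_x .$$

The choice $u=\psi$, $\vartheta=\alpha\phi$ bounds $f_s$ above by the minimum in (4).

Conversely, $\mathcal E[u]\ge E(0)$ and $E(\alpha)=E(0)+O(\alpha^2)$. By compactness and uniqueness, a twisted minimiser therefore has $u\to\psi$ and $\chi_{xy}=O(\alpha)$ modulo $2\pi$. Choose these small representatives. The sum of $\chi_{xy}-\alpha\,e\cdot(y-x)$ around any simple cycle is $O(\alpha)$ and is a multiple of $2\pi$, so it vanishes for small $\alpha$. Hence $\chi=\alpha\omega$ for some $\phi$, and expanding the cosine gives the reverse bound.

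Taking $\phi=0$ and using $2\psi_x\psi_y\le\psi_x^2+\psi_y^2$ gives $f_s\le1$. ∎

## Density peaks of the localised ground state

Our first result makes the Thomas–Fermi approximation quantitative at every site.

**Theorem 1.** If $\varepsilon<1/8$, then with high probability

$$|\mu-\mu_0|\le4\varepsilon\mu_0,\qquad \max_x|\rho_x-(\mu_0-V_x)_+|\le6\varepsilon\mu_0 . \tag{5}$$

Consequently, for fixed $\theta$ and small $\varepsilon$,

$$p_f=(1-\theta)\,p\,[1+O(\varepsilon)],\qquad \langle h\rangle=\frac{1+\theta}{p}\,[1+O(\varepsilon)]. \tag{6}$$

The geometry enters (6) only through the error terms. The proof rests on deterministic bounds that we also need for transport.

**Lemma 2.** At every site $\rho_x\le\mu$, and

$$(\mu-V_x-zt)_+\le\rho_x\le(\mu-V_x)_++\min\Big\{(zt)^{2/3}\mu^{1/3},\ \frac{\mu(zt)^2}{(V_x-\mu)_+^2}\Big\}. \tag{7}$$

Neighbouring sites satisfy

$$\psi_x\ge\frac{t}{W+zt}\,\psi_y . \tag{8}$$

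If $V_x>\mu$, then

$$\psi_x\le\frac{zt}{zt+V_x-\mu}\,\max_{y\sim x}\psi_y . \tag{9}$$

*Proof.* At a maximum of $\psi$, (2) gives $\rho_x\le\mu-V_x\le\mu$. The bracket in (2) is therefore at most $W+zt$ at every site, which gives (8). The bracket is also positive, which gives the lower bound in (7). Dropping $\rho_x$ from it gives (9).

Equation (2) further implies $(V_x-\mu+\rho_x)\sqrt{\rho_x}\le zt\sqrt\mu$. If $u=\rho_x-(\mu-V_x)_+$ is positive, the left side is at least $u^{3/2}$. If $V_x>\mu$, it is at least $(V_x-\mu)\sqrt{\rho_x}$. These give the two upper bounds in (7). ∎

*Proof of Theorem 1.* The spatial average of $\rho_x$ is $gn$. Both bounds in (7) increase with $\mu$, so we may evaluate them at deterministic values and apply the law of large numbers. Note that $\mathbb E(\mu_0-V)_+=\mu_0p/2=gn$.

At $\mu=\mu_0+2zt$, the lower bound in (7) has mean larger than $gn$. Hence $\mu<\mu_0+2zt\le(1+\varepsilon)\mu_0$ with high probability.

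At $\mu=(1-4\varepsilon)\mu_0$, the upper bound has mean at most

$$(1-4\varepsilon)^2gn+\mu_0\Big[\varepsilon p+\frac1W\int_0^\infty\min\Big\{\varepsilon,\frac{\varepsilon^3\mu_0^2}{v^2}\Big\}dv\Big]\le\big[(1-4\varepsilon)^2+6\varepsilon\big]gn<gn .$$

Hence $\mu>(1-4\varepsilon)\mu_0$ with high probability. Inserting these bounds into (7) proves (5).

Since $\min_xV_x\to0$, the largest $\rho_x$ is $\mu_0[1+O(\varepsilon)]$. The set of peaks therefore lies between two sets of the form $\{V_x<(1-\theta\pm C\varepsilon)\mu_0\}$. Counting these sites and averaging $\mu_0-V_x$ over them gives (6). ∎

## Superfluid fraction and lattice geometry

Two families of percolation thresholds enter the transport laws.

**Lattice thresholds.** Let $d$ be the graph distance, and let $S$ contain each site independently with probability $q$. An *$r$-chain* is a sequence of sites of $S$ with consecutive distances at most $r$. Let $p_c(r)$ be the critical value of $q$ for the existence of an infinite self-avoiding $r$-chain. Thus $p_c(1)$ is the usual site threshold. Define

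$$k(q)=\min\{r\ge1:\ p_c(r)<q\}.$$

**Continuum thresholds.** Let $K$ be a centrally symmetric convex body. Join two points of a planar Poisson process of intensity $\beta/|K|$ if their difference lies in $K$. An infinite cluster appears when the mean number of neighbours $\beta$ exceeds a threshold $B\in(0,\infty)$ [16]. This threshold is unchanged by linear maps of $K$. We write $B_4$ for a square and $B_6$ for a regular hexagon. We set $B=B_4$ for the square lattice and $B=B_6$ for the other two.

Our main result is the following.

**Theorem 2.** For every $\eta\in(0,1)$ there is a constant $C$ with the following property. If $p<1$ and $\varepsilon\le\eta/24$, then with high probability

$$C^{-k_+}\Big(\frac tW\Big)^{k_+-1}\le f_s\le C^{k_-}\Big(\frac tW\Big)^{k_--1},\qquad k_\pm=k\big((1\mp\eta)p\big). \tag{10}$$

Moreover,

$$p_c(r)=\frac{2B}{zr^2}\Big[1+O\Big(\frac1r\Big)\Big]. \tag{11}$$

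**Corollary 1 (strong disorder).** If $p\to0$ and $\varepsilon\to0$, and in particular if $W\to\infty$ at fixed $t$ and $gn$, then

$$\ln\frac1{f_s}=[1+o(1)]\;\kappa\,\Big(\frac{W}{2gn}\Big)^{1/4}\ln\frac Wt,\qquad \kappa=\sqrt{\frac{2B}{z}} . \tag{12}$$

The constants satisfy $\kappa_{\rm tri}\le\kappa_{\rm sq}\le\kappa_{\rm hon}=\sqrt2\,\kappa_{\rm tri}$.

**Corollary 2 (deep lattices).** Fix $W>2gn$ such that $p$ is none of the $p_c(r)$. As $t\to0$, the ratio

$$f_s\big/(t/W)^{k(p)-1}$$

stays between two positive constants. At every $p$, $k_{\rm tri}(p)\le k_{\rm sq}(p)\le k_{\rm hon}(p)$.

*Proof of the corollaries.* By (11), $k(q)=\sqrt{2B/(zq)}+O(1)$. Also $t/W=p\varepsilon^{3/2}/z\to0$, so the factors $C^{\pm k}$ in (10) are negligible on the logarithmic scale. Letting $\eta\to0$ gives (12). In Corollary 2, $k_+=k_-=k(p)$ for small $\eta$.

For the orderings, realise all three graphs on $\mathbb Z^2$: as a brick wall, as the square grid, and as the grid with one diagonal in each face. Each is a subgraph of the next, so the thresholds $p_c(r)$ are ordered. ∎

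The table collects the constants. The exponent in Corollary 2 changes at $W=2gn/p_c(r)^2$, and the last two columns give the first two steps. The value 8 is exact, because $p_c(1)=1/2$ on the triangular lattice [17]. The decimal entries are computed from published numerical thresholds [13,18,19] and play no part in the proofs.

| Lattice | $z$ | $\kappa$ | $W/gn$ at first step | $W/gn$ at second step |
|---|---|---|---|---|
| Honeycomb | 3 | $\sqrt{2B_6/3}$ | 4.12 | 15.2 |
| Square | 4 | $\sqrt{B_4/2}\approx1.48$ | 5.69 | 23.9 |
| Triangular | 6 | $\sqrt{B_6/3}$ | 8 | 43.1 |

Equation (12) settles the competition between tunnelling and coordination. At equal $W$ and $gn$,

$$\frac{\ln f_s^{\rm hon}}{\ln f_s^{\rm tri}}=[1+o(1)]\,\sqrt2\;\frac{\ln(W/t_{\rm hon})}{\ln(W/t_{\rm tri})}. \tag{13}$$

To logarithmic accuracy, the honeycomb lattice has the larger superfluid fraction exactly when $t_{\rm hon}/W>(t_{\rm tri}/W)^{1/\sqrt2}$. No fixed advantage in tunnelling meets this condition as $W\to\infty$.

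The rest of this section proves Theorem 2.

### Percolation of the occupied sites

We use three published facts about independent site percolation. They apply to $r$-chains because joining all sites at distance at most $r$ gives a transitive graph of polynomial growth.

- **(P1)** Increasing events are positively correlated (Harris's inequality). In particular, if a union of $j$ increasing events has probability at least $1-\delta^j$, one of them has probability at least $1-\delta$.
- **(P2)** Below the threshold, the cluster size has an exponential tail [20, Theorem 3].
- **(P3)** Above the threshold, there is almost surely exactly one infinite cluster [21].

The *trace* of $S$ is the union of all shortest lattice paths of length at most $r$ between sites of $S$. If two such paths meet, each has an endpoint within $r/2$ of the meeting vertex. The components of the trace therefore correspond to the clusters of $r$-chains.

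Let $D(v,R)$ be the closed Euclidean disc of centre $v$ and radius $R$. We consider two events.

- $\mathrm{Cross}(v,R)$: an $r$-chain runs from $D(v,1.1R)$ to the outside of $D(v,1.9R)$.
- $\mathrm{Loop}(v,R)$: the trace contains a closed curve in $\{R<|x-v|<2R\}$ with nonzero winding number about $v$.

**Lemma 3.** Equation (11) holds. Furthermore, for $\eta,\gamma\in(0,1)$ there is a constant $C$ such that, for every $r\ge1$, there are radii $R,R'\in[10r,Cr]$ satisfying, for all $v$:

(a) if $q\le(1-\eta)p_c(r)$, then $\mathbb P[\mathrm{Cross}(v,R)]\le\gamma$;

(b) if $q\ge(1+\eta)p_c(r)$, then $\mathbb P[\mathrm{Loop}(v,R')]\ge1-\gamma$.

*Proof.* Both events are increasing, so we may use monotonicity in $q$ throughout.

**Step 1: fixed $r$ and $q<p_c(r)$.** By (P2) and a union bound, the probability that an $r$-chain crosses an annulus with a fixed ratio of radii tends to zero as the radii grow.

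**Step 2: fixed $r$ and $p_c(r)<q<1$.** This step follows the finite-size argument of [14].

Put $\nu=4$ for the square lattice and $\nu=6$ otherwise. Place the origin at a centre of $\nu$-fold symmetry, with both axes mirror lines. Let $(a_1,0)$ and $(0,a_2)$ be periods of the lattice, with $a_1,a_2>0$. Let $\Pi_N$ be the regular $\nu$-gon centred at the origin with one side on the line $x_1=Na_1$.

Choose $\delta$ so small that the trace misses the segment $\{Na_1\}\times[0,a_2]$ with probability greater than $\delta^4$. By periodicity this condition does not depend on $N$. Choose a disc $D$ about the origin that meets the infinite component of the trace with probability at least $1-\delta^{16\nu}$.

For large $N$, let $F_N(I)$ be the event that the trace joins $D$ to $\{Na_1\}\times I$ inside $\Pi_N$. Applying (P1) to the $2\nu$ equivalent half-sides gives $\mathbb P[F_N([0,\infty))]\ge1-\delta^8$.

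Let $u_N$ be the largest multiple of $a_2$ with $\mathbb P[F_N([0,u_N])]<1-\delta^4$. Then $a_2\le u_N\le Na_1$. Maximality of $u_N$ and Harris's inequality give, respectively,

$$\mathbb P[F_N([0,2u_N])]\ge1-\delta^4,\qquad \mathbb P[F_N([u_N,\infty))]\ge1-\delta^4 .$$

Since $u_N$ grows at most linearly, $u_{3N}\le4u_N$ for infinitely many $N$. For such $N$, four intervals of length $2u_N$ cover $[0,2u_{3N}]$. By (P1) there is $y\in\{u_N,3u_N,5u_N,7u_N\}$ with

$$\mathbb P[F_{3N}([y-u_N,y+u_N])]\ge1-\delta. \tag{14}$$

For a period $w$, let $U(w)$ be the event that at most one component of the trace restricted to $\Pi_N+w$ meets both $D+w$ and the boundary of $\Pi_N+w$. By (P3), $\mathbb P[U(w)]\to1$ as $N\to\infty$.

Take $w=(2Na_1,y)$. With probability at least $1-2\delta^4-o(1)$, a single such component meets $D+w$ and touches the line $x_1=3Na_1$ both at a height at least $y+u_N$ and at a height at most $y-u_N$. This component lies in the strip $Na_1\le x_1\le3Na_1$. The path in (14) starts to the left of the strip, stays in $x_1\le3Na_1$, and ends between the two contact points. By planarity it meets the component.

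Thus $D$ is joined to $D+w$. Reflect in the line $x_1=2Na_1$ and glue the two connections using $U(w)$. With probability at least $1-7\delta$, the trace then joins $D$ to $D+(4Na_1,0)$ by a path of diameter at most $C_0N$, where $C_0$ depends only on the lattice.

Now form a regular $\nu$-gon, centred within $O(1)$ of $v$, each of whose sides consists of $M$ rotated copies of this displacement. Write its inradius as $1.2R$, so that its circumradius is less than $1.7R$. Glue consecutive connections using $U$. For a sufficiently large $M$, depending only on the lattice, the resulting closed curve follows the polygon to within $R/20$.

The failure probability is at most $8\nu M\delta$. Hence, for arbitrarily large $R$ and with probability as close to one as we wish, the trace contains a loop around $v$ in $1.1R\le|x-v|\le1.8R$.

**Step 3: the continuum limit.** On each lattice, $d(x,y)=\|x-y\|+O(1)$ for a norm whose unit ball $K$ is as follows.

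- Square lattice: a diamond of area $2$. The area per site is $1$.
- Triangular lattice: the hexagon spanned by the six bonds, of area $3\sqrt3/2$. The area per site is $\sqrt3/2$.
- Honeycomb lattice: two steps make one step on a triangular sublattice of spacing $\sqrt3$. So $K$ is a regular hexagon of circumradius $\sqrt3/2$ and area $9\sqrt3/8$. The area per site is $3\sqrt3/4$.

In all three cases $|K|$ equals $z/2$ times the area per site.

Let $X$ be a Poisson process of intensity $\beta/|K|$. A *chain* of $X$ is a sequence of its points with steps in $K$. For $\ell>0$, let $S_\ell$ consist of the sites whose Voronoi cell contains a point of $\ell X$. Sites belong to $S_\ell$ independently, with probability

$$q(\ell)=1-\exp[-2\beta/(z\ell^2)].$$

Moving points within their cells changes distances by a bounded amount. There is therefore a constant $c_0$ such that

$$\text{chains of }X\text{ give }r\text{-chains of }S_{r-c_0},\qquad r\text{-chains of }S_{r+c_0}\text{ give chains of }X. \tag{15}$$

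Thus $p_c(r)\le q(r-c_0)$ if $\beta>B$, and $p_c(r)\ge q(r+c_0)$ if $\beta<B$. Letting $\beta\to B$ proves (11).

**Step 4: uniformity in $r$.** For (a), take $\beta=(1-\eta/2)B$. By (11), some fixed $r_1$ has $q(r_1-c_0)<p_c(r_1)$. By Step 1 and (15), we can fix a large $T$ such that a chain of $X$ crosses an annulus with radii $1.2T$ and $1.8T$ with probability at most $\gamma$. For all large $r$ we have $q(r+c_0)\ge(1-\eta)p_c(r)$. A second use of (15) gives (a), with $R=(r+c_0)T$.

For (b), take $\beta=(1+\eta/2)B$ and fix $r_1$ with $q(r_1+c_0)>p_c(r_1)$. Step 2 gives a loop in the trace of $S_{r_1+c_0}$. Replacing each of its vertices by a nearest site of that set gives a closed $r_1$-chain, and (15) turns this into a closed chain of $X$. For all large $r$ we have $q(r-c_0)\le(1+\eta)p_c(r)$, and (15) turns the chain of $X$ into a loop in the range-$r$ trace of $S_{r-c_0}$.

In the length units of $X$, each of these operations moves the curve by a bounded distance. If the loop in Step 2 is chosen large enough, the final curve keeps its winding number and stays in the required annulus. Its radius $R'$ is a fixed multiple of $r-c_0$.

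Steps 1 and 2 cover the finitely many remaining values of $r$. ∎

### From percolation to resistor networks

The next lemma builds a phase that has no gradient on a given set of bonds, provided those bonds do not percolate. It applies both to the lattice and to its planar dual, whose vertices are the face centres.

**Lemma 4.** There are absolute constants $\gamma_0>0$ and $C$ with the following property. Let $R\ge10$. Colour some bonds red, by a rule that uses only the $V_x$ within distance $R$ of the bond. Suppose that, for every $v$, a red path runs from $D(v,R)$ to the outside of $D(v,2R)$ with probability at most $\gamma_0$. Then, for any unit vector $e$, with high probability there is a $\phi$ such that

$$\omega_{xy}=0\ \text{ on red bonds},\qquad \sum_{\langle xy\rangle}\omega_{xy}^2\le CR^2|\Lambda|.$$

*Proof.* Take a maximal set of points of the torus with mutual distances at least $R$. The discs of radius $R$ about these centres cover the torus. Call a centre *bad* if the red crossing occurs there. This event depends only on the potential within distance $4R$.

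Let $w_x$ be the largest distance from $x$ reached by a red path, measured after unwrapping the torus. Suppose $w_x>s$, where $5R<s\le cL$. Every covering disc that contains a vertex of the path then has a bad centre. So there is a self-avoiding sequence of $j\ge(s-2R)/(3R)$ bad centres that starts within $R$ of $x$ and has steps of length at most $3R$.

There are at most $C_1^j$ such sequences, and each contains at least $j/C_2$ centres whose events are independent. For small $\gamma_0$ this gives

$$\mathbb P[w_x>s]\le Ce^{-cs/R}\qquad(s\le cL).$$

In particular, with high probability all $w_x$ are at most $cL$, and no red cluster wraps around the torus.

We claim that $\sum_xw_x^2\le CR^2|\Lambda|$ with high probability. For fixed $T$, the variables $w_x^2\mathbf 1_{\{w_x\le T\}}$ are bounded, have finite-range dependence and have mean at most $CR^2$. Chebyshev's inequality controls their average. The contribution of $T<w_x\le cL$ has a mean per site that tends to zero as $T\to\infty$, uniformly in $L$. Markov's inequality controls it, and the claim follows.

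Finally, choose a root $o$ in each red cluster, counting isolated vertices as clusters, and set $\phi_x=e\cdot(o-x)$. Then $\omega=0$ on red bonds and $|\phi_x|\le w_x$, which gives the bound. ∎

### Upper bound in Theorem 2

Constants may now depend on $\eta$. If $k_-=1$, the bound follows from $f_s\le1$. Otherwise put $r=k_--1\ge1$, so that $p_c(r+1)<(1+\eta)p\le p_c(r)$. Let

$$\mu_+=(1+\eta/2)\mu_0,\qquad S=\{x:V_x\le\mu_+\},\qquad d_x=d(x,S).$$

By Theorem 1, $\mu\le\mu_+$ with high probability. The density of $S$ is at most $(1-\eta/4)p_c(r)$. Take $R\le Cr$ from Lemma 3(a), with $\eta/4$ in place of $\eta$ and $\gamma=\gamma_0/2$.

**Decay away from $S$.** Sites with $V_x$ just above $\mu_+$ are nearly resonant and can slow the decay of $\psi$. To control them, fix a large constant $A$. Call $x$ *exceptional* if, for some $m\in\{\lfloor r/2\rfloor,\lceil r/2\rceil\}$ with $m\ge1$, there is a self-avoiding path $x=x_0,\dots,x_{m-1}$ outside $S$ such that

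$$\prod_{i<m}\frac{W}{V_{x_i}-\mu_+}>A^m .$$

There are at most $z^{m-1}$ such paths, and $\mathbb E\big[(W/(V-\mu_+))^{1/2}\mathbf 1_{\{V>\mu_+\}}\big]\le2$. For $A>4z^2$, Markov's inequality gives

$$\mathbb P[x\text{ is exceptional}]\le2\big(2z/\sqrt A\big)^{\max(1,\lfloor r/2\rfloor)}.$$

A disc $D(v,3R)$ contains at most $Cr^2$ sites. We can therefore choose $A$, independently of $r$, so that the disc contains an exceptional site with probability at most $\gamma_0/2$.

Now let $x$ be non-exceptional, with $d_x\ge m$ for one of the two values of $m$. Starting from $x$, move $m$ times to a neighbour of largest $\psi$. The first $m$ sites visited lie outside $S$. By (9), $\psi$ increases strictly along this path, so the path is self-avoiding. Multiplying the inequalities (9) and using $\rho\le\mu$ gives

$$\psi_x\le\sqrt{\mu/g}\;(Azt/W)^m . \tag{16}$$

This also holds for $m=0$.

**The trial phase.** Colour a bond $xy$ red if $d_x+d_y\le r-1$ or if one of its ends is exceptional.

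Along a red path with no exceptional site, replace each vertex by a nearest site of $S$. Consecutive replacements are at distance at most $d_x+1+d_y\le r$, so they form an $r$-chain. Each vertex moves by at most $r\le R/10$.

A red path from $D(v,R)$ to the outside of $D(v,2R)$ therefore implies either $\mathrm{Cross}(v,R)$ or an exceptional site in $D(v,3R)$. Its probability is at most $\gamma_0$, so Lemma 4 applies.

On a bond that is not red, $d_x+d_y\ge r$ and $|d_x-d_y|\le1$. One end is thus at distance at least $\lfloor r/2\rfloor$ from $S$, and the other at distance at least $\lceil r/2\rceil$. By (16), $\psi_x\psi_y\le(\mu/g)(Azt/W)^r$.

Inserting the phase from Lemma 4 into (4) gives

$$f_s\le CR^2\,\frac{\mu}{gn}\Big(\frac{Azt}{W}\Big)^r .$$

Here $R\le Cr$, and $\mu/(gn)\le C/p\le C/p_c(r+1)\le Cr^2$ by (11). Absorbing the powers of $r$ into $C^{r+1}$ proves the upper bound in (10). ∎

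### Lower bound in Theorem 2

Put $r=k_+$ and $S=\{x:V_x\le(1-\eta/2)\mu_0\}$. The density of $S$ exceeds $(1+\eta/2)p_c(r)$. By (5) and $\varepsilon\le\eta/24$, we have $\rho_x\ge\eta\mu_0/4$ on $S$.

A bond of the trace lies on a path of length at most $r$ between two sites of $S$. Apply (8) from both ends of that path and use $zt\le W$. This gives

$$\psi_x\psi_y\ge\frac{\eta\mu_0}{4g}\Big(\frac{t}{2W}\Big)^{r-1}\quad\text{on every bond of the trace.} \tag{17}$$

We now construct a current supported on the trace. Regard a bond $b$ as an oriented vector. Its dual bond is $b^*=\lambda Jb$, where $J$ is the rotation by $90^\circ$ and $\lambda$ depends only on the lattice.

Colour $b^*$ red if $b$ is not in the trace. A red dual path cannot cross a loop of the trace. By Lemma 3(b), Lemma 4 therefore applies to the dual lattice with a radius $R'\le Cr$. Apply it with direction $Je$, obtaining $\phi^*$ and $\omega^*$, and set

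$$j_b=\frac{\omega^*_{b^*}}{\lambda}=e\cdot b+\frac{(\nabla\phi^*)_{b^*}}{\lambda}.$$

The current $j$ vanishes off the trace, and $\sum_bj_b^2\le Cr^2|\Lambda|$. It is divergence free, because $\omega^*$ sums to zero around each dual face.

For any $\phi$ on $\Lambda$, it follows that

$$\sum_b\omega_bj_b=\sum_b(e\cdot b)\,j_b=\sum_b(e\cdot b)^2=\frac{z|\Lambda|}{4}.$$

The second equality holds because $e\cdot b$ sums to zero around each face of the lattice, so the term containing $\phi^*$ drops out.

The Cauchy–Schwarz inequality and (17) now give

$$\sum_{\langle xy\rangle}\psi_x\psi_y\,\omega_{xy}^2\;\ge\;\frac{(z|\Lambda|/4)^2}{\sum_{\langle xy\rangle}j_{xy}^2/(\psi_x\psi_y)}\;\ge\;\frac{c\,|\Lambda|}{r^2}\,\frac{\mu_0}{g}\Big(\frac t{2W}\Big)^{r-1}.$$

Since $\mu_0/(gn)=2/p\ge2$, equation (4) yields $f_s\ge c\,r^{-2}(t/2W)^{r-1}$. This implies the lower bound in (10) and completes the proof of Theorem 2. ∎

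## Summary of findings and outlook

In the fragmented regime, the density profile and transport respond to the lattice in different ways. The peak fraction and peak height obey the same laws (6) on all three lattices. This is consistent with the similarity of the square and triangular data in [3], and it shows that these observables cannot rank the lattices as conductors in this regime.

Transport is set by the number of tunnelling steps needed to connect the occupied sites. Each step beyond the first costs a factor of order $t/W$. In deep lattices this produces a staircase of integer exponents. At strong disorder it produces the law (12), in which the coordination number multiplies the exponent while the tunnelling amplitude appears only inside a logarithm. The advantage of the honeycomb lattice inferred in [3] therefore cannot persist: for any fixed tunnelling amplitudes, $\ln f_s^{\rm hon}/\ln f_s^{\rm tri}\to\sqrt2$.

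These results have three limits. First, they concern the single-band model with uniform on-site disorder and $t\ll\sqrt{gnW}$, so they do not contradict the continuum simulations of [3] at the parameters used there. Second, as in [3], quantum fluctuations are neglected. At finite filling they are expected to produce a Bose glass once the stiffness is small enough. Third, we have proved only non-strict inequalities between the square lattice and the other two. It remains open to find the exponent exactly at the steps $p=p_c(r)$, and to treat low density at fixed $t/W$, where the islands extend over many sites.
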